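\documentclass[10pt,pra,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Two-mode and trimodal entanglement of unbounded dimension\\
at all interaction times in seeded four-wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intermodal entanglement in four-wave mixing (FWM) with quantized pump, signal
and idler modes is studied without a weak-coupling or short-time
approximation. The inputs are coherent, with a nonzero pump and at least one
nonzero seed. It is proved that at every nonzero time, for all amplitudes,
phases and detunings, local filters can bring one copy of the signal-idler state
arbitrarily close to a maximally entangled state of any dimension, and one copy
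of the three-mode state arbitrarily close to any three-mode pure state. Both
properties survive any incomplete loss in the pump and in one seeded mode. The
pump-signal and pump-idler pairs are shown to be distillable except possibly at
isolated times. When both seeds are present, no such time exists unless the pump
amplitude belongs to a countable set.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Nonlinear wave mixing turns laser light into entangled light. In four-wave
mixing (FWM), two pump photons are exchanged for a signal photon and an idler
photon. If the pump is treated classically, the output is Gaussian and its
entanglement is easy to determine. A quantized pump, however, is depleted and
becomes correlated with the other two fields. Each pair of modes is then in a
mixed non-Gaussian state, and it is not obvious whether the entanglement created
at early times lasts.

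Das, Sen, Ray and Pathak \cite{das} studied the fully quantized process as a
model of a cascade in $^{87}$Rb. They solved the Heisenberg equations to second
order in the coupling $g$, for $gt\ll1$, and applied the lower order and higher
order moment criteria of Hillery and Zubairy \cite{hz} to coherent inputs. They
found two-mode and trimodal entanglement, with signatures that depend on the
time, the pump phase and the choice of modes. Raman and hyper-Raman processes
have been treated in the same way \cite{giri,thapliyal}. These criteria are only
sufficient, so the question stays open wherever they are not violated, and also
beyond the perturbative regime.

Related systems have been examined by other methods. Pump-signal-idler
entanglement in parametric oscillators has been derived from quadrature
fluctuations \cite{villar,gonzalez}, and non-Gaussian tripartite entanglement
has been identified in three-photon down-conversion \cite{agusti}. For the
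trilinear Hamiltonian, Nation and Blencowe \cite{nation} followed the mutual
information between the modes as the pump is depleted. Recently, Zhang and Pe'er
\cite{zhang} and Xing and Ralph \cite{xing} obtained expansions that go beyond
the undepleted pump, the latter giving low order moments over many conversion
cycles. Hillery \cite{hillery} showed that down-conversion of a Fock state is
genuinely tripartite entangled whenever certain products of neighboring
amplitudes are nonzero. To our knowledge, none of these works, nor any other,
determines the entanglement of fully quantized FWM with coherent inputs at
arbitrary times. Entangled states are generic in infinite dimensions
\cite{clifton}, but that fact says nothing about a given trajectory.

Here we address this problem for the Hamiltonian and inputs of Ref.~\cite{das}.
Let $\alpha,\beta,\gamma$ be the initial amplitudes of pump, signal and idler.
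We assume only that $g\neq0$, $\alpha\neq0$ and $(\beta,\gamma)\neq(0,0)$. The
frequencies are arbitrary. We prove the following.

\begin{enumerate}
\item[(i)] The pump-signal and pump-idler states are entangled and distillable
at all times, with at most finitely many exceptions in any bounded interval. For
fixed $\beta,\gamma$ with $\beta\gamma\neq0$, and for all but countably many
$\alpha$, they are distillable at every $t\neq0$.
\item[(ii)] At every $t\neq0$, local filters can bring one copy of the
signal-idler state arbitrarily close to a maximally entangled state of any
dimension. In particular, its Schmidt number is infinite.
\item[(iii)] At every $t\neq0$, local filters can bring one copy of the
three-mode state arbitrarily close to any three-mode pure state. In particular,
it is genuinely trimodally entangled. Without loss, any pure target with finite
local ranks can be reached exactly.
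\end{enumerate}
If $\beta\neq0$, statements (ii) and (iii) hold after the pump and the signal
have passed through lossy channels of any nonzero transmissivity. If
$\gamma\neq0$, the same is true for the pump and the idler.

The proofs use the large photon numbers that occur, with small probability, in
every coherent seed. When the signal contains $j\gg1$ photons, the other two
modes evolve under a fixed operator $W$ for an effective time $gt\sqrt j$. This
is the strong-field limit known from atom-field models \cite{gea,chumakov}. We
observe that a Fourier transform in $\sqrt j$ is a local operation on the
signal, and that for any $t\neq0$ it selects an eigenspace of $W$. We then prove
that the eigenspaces with nonzero eigenvalue contain boundedly many photons,
which makes the remaining problem finite dimensional.

Section~\ref{sec:scheme} describes the scheme and defines local filtering.
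Section~\ref{sec:model} introduces the Hamiltonian and derives the properties of
its solution that we need. Statements (i)--(iii) are proved in
Section~\ref{sec:ent}, and Section~\ref{sec:concl} concludes the paper.

\section{Seeded four-wave mixing followed by loss and local filtering}
\label{sec:scheme}

The pump $a$, signal $b$ and idler $c$ enter the medium in a product of coherent
states and interact for a time $t$. States are left unnormalized, and we write
$|z)=\sum_n z^n\ket{n}/\sqrt{n!}$ for a coherent state. After the interaction a
mode may lose photons. Loss with transmissivity $0<\eta\le1$ is the isometry
\begin{equation}
\ket{j}\mapsto\sum_{s=0}^{j}\sqrt{\binom{j}{s}\eta^{j-s}(1-\eta)^s}\;
\ket{j-s}\ket{s}_{\rm env},\label{eq:loss}
\end{equation}
followed by a trace over the environment.

Each mode is then sent to a separate observer. A local filter is a product
$F=A\otimes B\otimes C$ of bounded operators, or $B\otimes C$ for two modes.
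After rescaling, each factor describes one outcome of a local measurement. For
nonzero positive trace-class operators we write $\rho\rightsquigarrow\sigma$ if
$\sigma$ is a trace-norm limit of operators $F\rho F^\dagger$, and we denote a
pure target by its vector. The set of such limits is closed, so the relation is
transitive. With a maximally entangled target, this is the single-copy
quasi-distillation of Ref.~\cite{quasi}. Any fidelity below one is reached with
nonzero probability, although the probability may vanish as the fidelity tends
to one.

\section{The model Hamiltonian}\label{sec:model}

With $\hbar=1$, $N_a=a^\dagger a$ and so on, the Hamiltonian is \cite{das}
\begin{equation}
H=\omega_aN_a+\omega_bN_b+\omega_cN_c
+g\left(a^2b^\dagger c^\dagger+a^{\dagger2}bc\right),
\end{equation}
where $g$ is real. It conserves $Q=N_a+2N_c$ and $D=N_b-N_c$, and we use the
same letters for their eigenvalues. The joint eigenspaces are finite
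dimensional, so $H$ is a direct sum of Hermitian matrices. Setting
$\Delta=2\omega_a-\omega_b-\omega_c$, we have
\begin{equation}
H=\omega_aQ+\omega_bD+K,\qquad
K=g\left(a^2b^\dagger c^\dagger+a^{\dagger2}bc\right)-\Delta N_c .
\end{equation}
The first two terms generate local phase shifts. These commute with $K$ and with
the loss channel, and do not affect entanglement. It is therefore enough to
study
\begin{equation}
\ket{\psi}=e^{-itK}|\alpha)|\beta)|\gamma)
=\sum_{n,j,k}\psi_{n,j,k}\ket{n,j,k}.
\end{equation}

Some of the amplitudes can be written explicitly. Let $\epsilon\in\{0,1\}$ and
\begin{equation}
\Omega_x=\sqrt{\Delta^2/4+g^2x},\qquad \cc_x=\cos\Omega_xt,\qquad
\sn_x=\frac{\sin\Omega_xt}{\Omega_x}.
\end{equation}
The vector $\ket{\epsilon,0,k}$ is an eigenvector of $K$. For $k\geq1$, the
vectors $\ket{\epsilon,1,k}$ and $\ket{\epsilon+2,0,k-1}$ form a two-level block
with coupling $g\sqrt{x}$, where $x=(2+4\epsilon)k$. Hence, for all $k\ge0$,
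\begin{equation}
\begin{aligned}
\psi_{\epsilon,0,k}&=e^{it\Delta k}\,\frac{\alpha^\epsilon\gamma^k}{\sqrt{k!}},\\
\psi_{\epsilon,1,k}&=e^{it\Delta(k-1/2)}\,\frac{\alpha^\epsilon}{\sqrt{k!}}
\left[\beta\gamma^k\left(\cc_x+\tfrac{i\Delta}{2}\sn_x\right)
-igk\alpha^2\gamma^{k-1}\sn_x\right],\\
\psi_{2,0,k}&=e^{it\Delta(k+1/2)}\,\frac{\alpha^2\gamma^k}{\sqrt{2\,k!}}\,h_k,
\qquad
h_k=\cc_{2k+2}-i\left(\frac{\Delta}{2}+\frac{2g\beta\gamma}{\alpha^2}\right)
\sn_{2k+2}.
\end{aligned}\label{eq:exact}
\end{equation}

We next consider large signal photon numbers. For $D\geq0$, identify
$\ket{n,D+k,k}$ with the pump-idler vector $\ket{n,k}$. Then $K$ acts as
\begin{equation}
K_D=g\left(\sqrt{D+N_c}\;a^2c^\dagger+{\rm H.c.}\right)-\Delta N_c,
\end{equation}
and
\begin{equation}
\psi_{n,D+k,k}=\frac{\beta^D}{\sqrt{D!}}\bra{n,k}e^{-itK_D}\ket{\xi_D},\qquad
\ket{\xi_D}=|\alpha)\otimes\sum_k(\beta\gamma)^k
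\sqrt{\frac{D!}{k!\,(D+k)!}}\;\ket{k}.\label{eq:slice}
\end{equation}
Clearly $\|\xi_D\|\le\|\xi_0\|$, and $\ket{\xi_D}\to|\alpha)\ket{0}$ in norm as
$D\to\infty$. The evolution in this limit is governed by
\begin{equation}
W=a^2c^\dagger+a^{\dagger2}c .
\end{equation}
For $Q=2m+\epsilon$, let $\F_Q$ be the span of $\ket{2l+\epsilon,m-l}$,
$l=0,\dots,m$. On $\F_Q$ the operator $W$ is tridiagonal with zero diagonal. Its
entry $w_l>0$ between $l-1$ and $l$ is given by
\begin{equation}
w_l^2=q_l\,(m-l+1),\qquad q_l=(2l+\epsilon)(2l+\epsilon-1),\qquad 1\le l\le m.
\label{eq:w}
\end{equation}
The three-term recurrence shows that an eigenvector in $\F_Q$ has nonzero first
and last components and no two consecutive zero components. It also shows that
the spectrum on $\F_Q$ is simple.

On a fixed $\F_Q$ we have $K_D/\sqrt D=gW-\Delta N_c/\sqrt D+O(1/D)$. Let
$\ket{u}\in\F_Q$ be a unit eigenvector of $W$ with eigenvalue $E$. By the
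perturbation theory of simple eigenvalues of a finite matrix, $K_D$ has an
eigenvalue $gE\sqrt D-\Delta\bra{u}N_c\ket{u}+O(D^{-1/2})$ whose projector tends
to $\ket u\bra u$. Let $R$ be the unitary operator that multiplies each such
$\ket u$, in each $\F_Q$, by $\exp(it\Delta\bra{u}N_c\ket{u})$. For every fixed
integer $s$ we have $\sqrt{j+s}-\sqrt j\to0$, and so
\begin{equation}
e^{-itK_{j+s}}-e^{-igt\sqrt j\,W}R\longrightarrow0\qquad(j\to\infty)
\label{eq:strong}
\end{equation}
on each $\F_Q$.

Let $\M_J$ denote the arithmetic mean over the integers $J\le j<J+\ell$, where
$\ell=\lceil J^{3/4}\rceil$. For real $\kappa\neq0$, the sum of
$e^{i\kappa\sqrt j}$ over this range differs from
$\int_J^{J+\ell}e^{i\kappa\sqrt x}dx$ by at most $\ell|\kappa|/(2\sqrt J)$. The
substitution $x=y^2$ and an integration by parts show that the integral is
$O(\sqrt J)$. Thus $\M_J[e^{i\kappa\sqrt j}]\to0$. Together with
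Eq.~(\ref{eq:strong}), this gives for every $t\neq0$
\begin{equation}
\M_J\!\left[e^{igtE\sqrt j}\,e^{-itK_{j+s}}\right]\longrightarrow\Pi_ER
\qquad(J\to\infty),\label{eq:mean}
\end{equation}
where $\Pi_E$ projects onto the whole eigenspace of $W$ with eigenvalue $E$. The
operators on the left are contractions and converge on each $\F_Q$, so they
converge on every pump-idler vector.

An eigenvalue could be shared by many spaces $\F_Q$. We control this by a lower
bound on the nonzero eigenvalues. Take $m\geq1$ and let $\nu=\lceil m/2\rceil$.
Since $W$ connects even $l$ only to odd $l$, its nonzero eigenvalues on $\F_Q$
are, up to sign, the singular values of a bidiagonal matrix $G$. This matrix has
$\nu$ rows, $\nu$ or $\nu+1$ columns, diagonal $w_1,w_3,\dots$ and superdiagonal
$w_2,w_4,\dots$. Let $G_0$ consist of its first $\nu$ columns. Let
$y_1,y_3,\dots,y_{2\nu-1}$ be the squared norms of the successive columns of the
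upper triangular matrix $G_0^{-1}$. From $GG^T\geq G_0G_0^T$ and
$G_0^{-1}G_0=1$, every nonzero eigenvalue obeys
\begin{equation}
E^{-2}\le\sum_{l\ {\rm odd}}y_l,\qquad y_1=\frac1{w_1^2},\qquad
y_{l+2}=\frac{1+w_{l+1}^2y_l}{w_{l+2}^2}.
\end{equation}
By Eq.~(\ref{eq:w}), the numbers $x_l=(m-l+1)y_l$ satisfy $x_1=1/q_1$ and
$x_{l+2}\le(1+q_{l+1}x_l)/q_{l+2}$.

We compare them with $\lambda_p=4^{-p}\binom{2p}{p}=O(p^{-1/2})$, the Taylor
coefficients of $(1-z)^{-1/2}$. With $l=2p+1$, these satisfy
\begin{equation}
\lambda_{p+1}=\frac{l}{l+1}\lambda_p,\qquad
\lambda_p\geq\frac1l\quad(\text{strictly for }p\geq1),\qquad
\sum_{p=0}^{\nu-1}\lambda_p\lambda_{\nu-1-p}=1.\label{eq:lambda}
\end{equation}
We claim that $x_{2p+1}\le\lambda_p/2$. We have $x_1\le1/2$. Also $x_3\le7/30$
for $\epsilon=0$ and $x_3\le13/126$ for $\epsilon=1$, so that $x_3\le1/4$. For
$l\geq3$,
\begin{equation}
\frac{l}{l+1}q_{l+2}-q_{l+1}=4l-\frac{2+4\epsilon}{l+1}\geq2l\geq
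\frac{2}{\lambda_p}.
\end{equation}
This says that $1+q_{l+1}\lambda_p/2\le q_{l+2}\lambda_{p+1}/2$, and the claim
follows by induction. Since $m-l+1\geq2\nu-l$, we obtain
\begin{equation}
E^{-2}\le\frac12\sum_{p=0}^{\nu-1}\frac{\lambda_p}{2(\nu-1-p)+1}.
\end{equation}
Splitting the sum at $p=\nu/2$ shows that it is $O(\nu^{-1/2}\ln\nu)$, which
tends to zero. By Eq.~(\ref{eq:lambda}), the right side is also strictly less
than $1/2$ for $\nu\geq2$. The case $\nu=1$ covers $Q=2,3,4,5$, where
$E^2\geq w_1^2=2,6,4,12$, respectively. Finally, $W$ vanishes on $\F_0$ and
$\F_1$. We have thus proved two spectral properties:
\begin{enumerate}
\item[(S1)] Each nonzero eigenvalue of $W$ occurs in only finitely many $\F_Q$.
\item[(S2)] The eigenvalue $\sqrt2$ occurs only in $\F_2$, with eigenvector
$(\ket{2,0}+\ket{0,1})/\sqrt2$.
\end{enumerate}

\section{Intermodal entanglement}\label{sec:ent}

In Ref.~\cite{das}, the order of a criterion is the degree of the field moments
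it contains, and trimodal criteria count as higher order. Our criteria use
operators of finite rank instead of moments. We therefore speak of lower order
entanglement when it is detected on two levels of each of two modes, and of
higher order entanglement when more levels or all three modes are involved.

\subsection{Lower order two-mode entanglement}

In this subsection there is no loss. The first Hillery-Zubairy criterion holds
for general local operators $L_a$ and $M_b$ \cite{hz,hillery}. It states that
$\rho_{ab}$ is entangled if
\begin{equation}
\langle L_a^\dagger L_aM_b^\dagger M_b\rangle
-|\langle L_a^\dagger M_b\rangle|^2<0.\label{eq:hz}
\end{equation}
We choose the operators so that the first term vanishes, a device also used in
Ref.~\cite{hillery}. A similar two-level test for an atom and a field appears in
Ref.~\cite{bose}. Suppose that a pump vector $\ket e$ satisfies
$\bra{e,0}\rho_{ab}\ket{e,0}=0$. Take $L_a=\ket n\bra e$ and $M_b=\ket j\bra0$
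with $j\geq1$. Then Eq.~(\ref{eq:hz}) holds whenever
\begin{equation}
X_{jn}=\bra{e,j}\rho_{ab}\ket{n,0}\neq0 .\label{eq:X}
\end{equation}
In that case the partial transpose, restricted to $\ket{e,0}$ and $\ket{n,j}$,
has determinant $-|X_{jn}|^2<0$. It therefore has a negative expectation value
in a vector of Schmidt rank two, which implies that $\rho_{ab}$ is distillable
\cite{distill}.

Assume first that $\gamma\neq0$. Equation (\ref{eq:exact}) gives
$\psi_{1,0,k}=\alpha\psi_{0,0,k}$, so $\bra e=\bra1-\alpha\bra0$ has the
required property at all times, and
\begin{equation}
X_{jn}=\sum_k\left(\psi_{1,j,k}-\alpha\psi_{0,j,k}\right)\psi^*_{n,0,k}.
\end{equation}
Put $r=|\gamma|^2$ and denote the Poisson average over $k$ by
$\overline{f_k}=e^{-r}\sum_kr^kf_k/k!$. Using Eq.~(\ref{eq:exact}), we obtain
the exact expressions
\begin{equation}
X_{10}=\alpha e^{r-it\Delta/2}\;\overline{f_k},\qquad
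X_{12}=\frac{\alpha\alpha^{*2}}{\sqrt2}e^{r-it\Delta}\;\overline{f_kh_k^*},
\qquad f_k=\beta u_k+\frac{\alpha^2}{\gamma}v_k,\label{eq:X10}
\end{equation}
where
\begin{equation}
\begin{aligned}
u_k&=\cc_{6k}-\cc_{2k}+\tfrac{i\Delta}{2}(\sn_{6k}-\sn_{2k})
=-2g^2t^2k+O(t^3),\\
v_k&=-igk\,(\sn_{6k}-\sn_{2k})=\tfrac{2i}{3}g^3t^3k^2+O(t^5).
\end{aligned}\label{eq:uv}
\end{equation}
The functions $u_k,v_k,\cc_{2k+2},\sn_{2k+2}$ are entire in $t$. On any disk
they are bounded by $Ce^{C\sqrt k}$ for some constant $C$. Hence their Poisson
averages, and those of their products, are entire and may be expanded term by
term. We use the expansions only to show that certain analytic functions are not
identically zero.

By Eq.~(\ref{eq:uv}), the entire function $X_{10}$ has a zero at $t=0$ of order
exactly two if $\beta\neq0$, and exactly three if $\beta=0$. It therefore has
finitely many zeros in any bounded interval, and $\rho_{ab}$ is distillable at
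all other times.

To examine these zeros, fix $\beta,\gamma$ with $\beta\gamma\neq0$. Call a pair
$(\alpha,t)$ with $\alpha\neq0$ and real $t\neq0$ exceptional if all the
$X_{jn}$ vanish. We show that there are at most countably many such pairs.

Consider first the times at which $\overline{v_k}\neq0$. Then $X_{10}=0$ forces
$\alpha^2=z(t)$, where
\begin{equation}
z(t)=-\beta\gamma\,\frac{\overline{u_k}}{\overline{v_k}}
=\frac{3\beta\gamma}{igt(r+1)}\left[1+O(t)\right]
\end{equation}
is meromorphic. Substitute $z(t)$ for $\alpha^2$ in $f_k$ and $h_k$. Then
$\overline{f_k}=0$ identically, and
\begin{equation}
f_k=-2\beta g^2t^2\left(k-\frac{k^2}{r+1}\right)+O(t^3),\qquad
h_k-h_0=-g^2t^2k+O(t^3).
\end{equation}
With $\overline{k^2}=r^2+r$ and $\overline{k^3}=r^3+3r^2+r$, it follows that
\begin{equation}
\overline{f_kh_k^*}=\overline{f_k(h_k-h_0)^*}
=-\frac{2\beta r^2}{r+1}\,g^4t^4+O(t^5).
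\end{equation}
For real $t$, the left side is the restriction of a meromorphic function, which
we have just shown to be nonzero. So $X_{12}$ vanishes at only countably many of
these times, and each of them gives at most two values of $\alpha$.

There remain the countably many times at which $\overline{v_k}=0$. It suffices
to show that, for any fixed $t\neq0$, only finitely many $\alpha$ are
exceptional. The amplitude $\psi_{\epsilon,j,k}$ receives contributions only
from the initial vectors $\ket{\epsilon+2l,j-l,k-l}$ with $0\le l\le\min(j,k)$.
Thus $X_{j0}/\alpha$ is a polynomial in $\alpha^2$ of degree at most $j$. Its
constant term is $e^r\beta^jT_j/\sqrt{j!}$, where
\begin{equation}
T_j=e^{-r}\sum_k\frac{r^k}{k!}e^{-it\Delta k}
\left[\bra{1,j,k}e^{-itK}\ket{1,j,k}-\bra{0,j,k}e^{-itK}\ket{0,j,k}\right].
\end{equation}
The bracket is at most $2$ in modulus. By dominated convergence we may apply
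Eq.~(\ref{eq:mean}) to each term, with $E=\sqrt2$ and $s=-k$. By (S2), only the
second matrix element with $k=1$ contributes to the limit, and
\begin{equation}
\lim_{J\to\infty}\M_J\!\left[e^{igt\sqrt{2j}}\,T_j\right]
=-\frac r2\,e^{-r-it\Delta/2}\neq0 .
\end{equation}
Hence some $T_j$ is nonzero, and the corresponding polynomial has finitely many
roots. The exceptional pairs are therefore countable.

Now let $\gamma=0$ and $\beta\neq0$. Conservation of $D$ gives $\psi_{n,0,k}=0$
for $k\geq1$, and $\psi_{0,j,0}=\beta^j/\sqrt{j!}$. We may therefore take
$\bra e=\bra2-\psi_{2,0,0}\bra0$ in Eq.~(\ref{eq:X}). Solving the two-level
block $\{\ket{2,j,0},\ket{0,j+1,1}\}$ gives
\begin{equation}
X_{j0}=\frac{\alpha^2\beta^j}{\sqrt{2\,j!}}\,e^{it\Delta/2}\,(h_j-h_0).
\end{equation}
Here ${\rm Re}\,h_j=\cos\Omega_{2j+2}t$. For $t\neq0$ the argument diverges in
steps that tend to zero, so $h_j$ is not constant in $j$. In this case
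$\rho_{ab}$ is distillable at every $t\neq0$.

Interchanging signal and idler gives the same conclusions for $\rho_{ac}$, which
completes the proof of (i). The assumption of a seed is necessary. For
$\beta=\gamma=0$ the state has the form $\sum_k\ket{\varphi_k}\ket{k,k}$, and
$\rho_{ab}$ and $\rho_{ac}$ are separable at all times.

\subsection{Higher order entanglement}

The Schmidt number of a mixed state is the least $p$ such that the state is a
mixture of vectors of Schmidt rank at most $p$. It cannot increase under local
filtering. A state of Schmidt number at most $p$ has fidelity at most $p/d$ with
a maximally entangled state of rank $d$ \cite{terhal}. Hence the Schmidt number
of $\rho_{bc}$ is infinite if
\begin{equation}
\rho_{bc}\rightsquigarrow\sum_{\mu=1}^d\ket{\mu,\mu}\qquad\text{for every }d.
\label{eq:ME}
\end{equation}
We now establish this condition. Fix $t\neq0$. By the symmetry between signal
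and idler we may assume $\beta\neq0$. The pump and the signal suffer losses with
transmissivities $\eta_a,\eta_b\in(0,1]$.

For a nonzero eigenvalue $E$ of $W$, define the pump-idler vector
\begin{equation}
\ket{\Phi_E}=\Pi_ER\,|\alpha)\ket0 .
\end{equation}
By (S1) there is a largest $Q$, denoted by $Q(E)$, such that $E$ occurs in
$\F_Q$. Thus $\ket{\Phi_E}$ is supported on $N_a+2N_c\le Q(E)$. Let
$\ket{\Theta_E}$ be its component in $\F_{Q(E)}$. The component of
$|\alpha)\ket0$ in $\F_Q$ is a nonzero multiple of the last basis vector
$\ket{Q,0}$, which overlaps every eigenvector in $\F_Q$. So $\ket{\Theta_E}$ is
a nonzero eigenvector of $W$. Every $\F_Q$ with $Q\geq2$ has a nonzero
eigenvalue, so $Q(E)$ takes arbitrarily large values.

Choose any nonzero eigenvalues $E_1,\dots,E_d$, and write
$Q_\mu,\Phi_\mu,\Theta_\mu$ for the corresponding quantities. Let
$k_*=\max_\mu Q_\mu$. For $J\geq k_*$, apply to the signal and the idler the
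finite-rank filters
\begin{equation}
B_J=\sum_{\mu=1}^d\ket\mu\,\M_J\!\left[e^{igtE_\mu\sqrt j}\,
\frac{\sqrt{j!}}{(\sqrt{\eta_b}\,\beta)^j}\bra j\right],\qquad
C_J=\sum_{k=0}^{k_*}\left(\frac{\beta}{\sqrt J}\right)^k\ket k\bra k .
\end{equation}
Let $\ket\Psi$ be the vector obtained from $\ket\psi$ by applying
Eq.~(\ref{eq:loss}) to the signal. Its amplitudes are $\Psi_{n,j,k;s}$, where
$s$ counts the lost photons. Equation (\ref{eq:slice}) gives
\begin{equation}
\frac{\sqrt{j!}}{(\sqrt{\eta_b}\,\beta)^j}
\left(\frac{\beta}{\sqrt J}\right)^k\Psi_{n,j,k;s}
=\frac{(\sqrt{1-\eta_b}\,\beta)^s}{\sqrt{s!}}
\left[\frac{(j+s)!}{J^k\,(j+s-k)!}\right]^{1/2}
\bra{n,k}e^{-itK_{j+s-k}}\ket{\xi_{j+s-k}}.\label{eq:filtered}
\end{equation}
For fixed $s$ and $k$, the square bracket tends to one and $\ket{\xi_{j+s-k}}$
tends to $|\alpha)\ket0$, both uniformly over the range of $\M_J$. Equation
(\ref{eq:mean}) then gives convergence in the norm of the pump space. Moreover,
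since $j\le2J$, the right side of Eq.~(\ref{eq:filtered}), as a vector indexed
by $n$, has norm at most $|\beta|^s(2+s)^{k_*/2}\|\xi_0\|/\sqrt{s!}$. This bound
is square summable in $s$. By dominated convergence,
\begin{equation}
(1\otimes B_J\otimes C_J)\ket\Psi\longrightarrow
\ket\Lambda\otimes\big|\sqrt{1-\eta_b}\,\beta\big)_{\rm env},\qquad
\ket\Lambda=\sum_{\mu=1}^d\ket\mu_b\ket{\Phi_\mu}_{ac},\label{eq:Lambda}
\end{equation}
in norm. The environment has factored out, so the signal loss has no effect on
the limit. A related use of photon-number filters to suppress loss is found in
Ref.~\cite{micuda}. No operation has been applied to the pump. We may thus
replace $\ket\psi$ by $\ket\Lambda$, whether the pump is later traced out or
sent through a lossy channel. The vector $\ket\Lambda$ has finitely many nonzero
Fock amplitudes. We simplify it by diagonal rescalings, the standard technique
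of tensor degeneration \cite{vrana}.

We begin with the signal-idler pair. Put $k(E)=\lfloor Q(E)/2\rfloor$. The
vector $\ket{\Phi_E}$ contains at most $k(E)$ idler photons. Consider the pump
vector
\begin{equation}
\ket{\chi_E}={}_c\langle k(E)\ket{\Phi_E}.
\end{equation}
It lies in the span of $\ket0$ and $\ket1$, because $Q(E)-2k(E)\le1$. It is
nonzero, because one of its components is the first component of
$\ket{\Theta_E}$. Let $\ket{\hat\chi_E}$ be the corresponding unit vector. The
unit sphere of $\mathbb C^2$ is compact, so there is a sequence of eigenvalues
along which $k(E)$ increases strictly and $\ket{\hat\chi_E}$ converges to a unit
vector $\ket\chi$. Take $E_1,\dots,E_d$ to be consecutive terms of this
sequence, and apply
\begin{equation}
B=\sum_\mu\frac{\delta^{\mu}}{\|\chi_{E_\mu}\|}\ket\mu\bra\mu,\qquad
C=\sum_\mu\delta^{-\mu}\ket\mu\bra{k(E_\mu)}
\end{equation}
to $\ket\Lambda$. The coefficient of $\ket{\mu}_b\ket{\mu'}_c$ is zero for
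$\mu'>\mu$ and is proportional to $\delta^{\mu-\mu'}$ otherwise. Hence
\begin{equation}
\lim_{\delta\to0}(1\otimes B\otimes C)\ket\Lambda
=\sum_{\mu=1}^d\ket{\hat\chi_{E_\mu}}_a\ket{\mu,\mu}_{bc}.
\end{equation}
As the $d$ eigenvalues move along the sequence, this vector tends to
$\ket\chi\otimes\sum_\mu\ket{\mu,\mu}$. Tracing out the pump gives
Eq.~(\ref{eq:ME}) and proves (ii).

We now turn to trimodal entanglement, for which we use the condition
\begin{equation}
\rho_{abc}\rightsquigarrow\ket{{\rm GHZ}_d}=\sum_{\mu=1}^d\ket{\mu,\mu,\mu}
\qquad\text{for every }d.\label{eq:GHZ}
\end{equation}
The target is maximally entangled of rank $d$ across each of the three cuts. By
the fidelity bound quoted above, Eq.~(\ref{eq:GHZ}) shows that for no finite $p$
is $\rho_{abc}$ a mixture of vectors that each have Schmidt rank at most $p$
across some cut. The case $p=1$ is genuine trimodal entanglement.

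This time choose the eigenvalues so that $Q_1\geq20$ and
$Q_{\mu+1}\geq10Q_\mu$. Apply the pump loss (\ref{eq:loss}) to $\ket\Lambda$,
and then the filter
\begin{equation}
(\sqrt{\eta_a}\,\delta)^{-N_a}\otimes\sum_\mu\delta^{Q_\mu}\ket\mu\bra\mu
\otimes\delta^{-2N_c},
\end{equation}
restricted to the finitely many occupied levels. Consider the part of
$\ket{\Phi_\mu}$ that lay in $\F_Q$ and has lost $s$ pump photons. It acquires
the power $\delta^{Q_\mu-Q+s}$. Since $Q\le Q_\mu$, only $Q=Q_\mu$ and $s=0$
survive as $\delta\to0$. For $s=0$, the factor $\eta_a^{-N_a/2}$ cancels the
attenuation. The limit is the pure state
\begin{equation}
\sum_{\mu=1}^d\ket\mu_b\ket{\Theta_\mu}_{ac},\label{eq:Theta}
\end{equation}
with the environment of the pump in vacuum.

Since $\ket{\Theta_\mu}$ has no two consecutive zero components, there are
$n_\mu$ and $k_\mu$ with
\begin{equation}
n_\mu+2k_\mu=Q_\mu,\qquad|n_\mu-Q_\mu/2|\le2,\qquad
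\theta_\mu=\langle n_\mu,k_\mu\ket{\Theta_\mu}\neq0 .
\end{equation}
Both $n_\mu$ and $2k_\mu$ lie between $0.4Q_\mu$ and $0.6Q_\mu$. In particular
the $n_\mu$ are distinct, and so are the $k_\mu$. If $\mu\neq\mu'$ and $\sigma$
is the larger of the two, then
\begin{equation}
Q_{\sigma-1}<0.4\,Q_\sigma\le n_\mu+2k_{\mu'}\le0.66\,Q_\sigma<Q_\sigma .
\end{equation}
So $\ket{n_\mu,k_{\mu'}}$ is orthogonal to all of
$\ket{\Theta_1},\dots,\ket{\Theta_d}$. The filters $\sum_\mu\ket\mu\bra{n_\mu}$
on the pump and $\sum_\mu\theta_\mu^{-1}\ket\mu\bra{k_\mu}$ on the idler
therefore turn the state (\ref{eq:Theta}) into $\ket{{\rm GHZ}_d}$. This proves
Eq.~(\ref{eq:GHZ}). Any sum of $d$ product vectors is the image of
$\ket{{\rm GHZ}_d}$ under a local filter, and finite sums of product vectors are
dense. Hence $\rho_{abc}\rightsquigarrow\ket\varphi$ for every nonzero
three-mode vector $\ket\varphi$.

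Finally, suppose that there is no loss, so that every filtered state is pure.
Take
\begin{equation}
\ket\varphi=\sum_{\mu,\mu'=1}^d\ket\mu_a\ket{\mu\mu'}_b\ket{\mu'}_c
\in\mathbb C^d\otimes\mathbb C^{d^2}\otimes\mathbb C^d,
\end{equation}
and include the projections onto these three spaces in the filters. The
coefficient matrix of $\ket\varphi$ across the cut $b|ac$ is the identity. A
sufficiently close filtered state therefore has an invertible coefficient
matrix. One more filter on the signal converts it exactly into any vector whose
pump and idler parts lie in $\mathbb C^d$. Since $d$ is arbitrary, every pure
state of finite local ranks is obtained exactly, with nonzero probability. This
completes the proof of (iii).

\section{Conclusion}\label{sec:concl}

Entanglement in this model was previously established to second order in the
coupling, and for particular amplitudes and phases \cite{das}. We have shown
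that, once a seed is present, signal-idler entanglement and genuine trimodal
entanglement exist at every nonzero time and have unbounded dimension. A change
of sign of a moment criterion with time or phase thus never marks their
disappearance. The output is also as general a resource for single-copy local
filtering as a three-mode state can be, since every three-mode pure state can be
approached from it. The two pairs that contain the pump are distillable apart
from at most isolated times.

These results have several limits. The filters behind (ii) and (iii) act on the
far tail of the photon-number distribution, and we have not estimated their
success probabilities, which may be extremely small. They determine the kind of
entanglement that is present, and give no practical rate for extracting it. Loss
during the interaction, simultaneous loss in signal and idler, and Kerr phase
shifts are not covered. We have also not decided whether the countable
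exceptional set in (i) is empty, or whether the pairs that contain the pump have
infinite Schmidt number.

\end{document}
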